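\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{thmmain}{Main Theorem}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ram}{Ram}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\frakq}{\mathfrak q}
\newcommand{\frakP}{\mathfrak P}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calO}{\mathcal O}
\newcommand{\eps}{\epsilon}
\newcommand{\Htwo}{\mathbf H^2}

\begin{document}
\title{Involutions and the classification of fake quadrics}
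\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linowitz, Stover and Voight tabulated the maximal arithmetic lattices that can contain the fundamental group of an irreducible fake quadric. We give a short proof that their computer search is exhaustive. Counting involutions shows that the class group in the volume formula has order at most $8$, and one discriminant inequality then bounds the field of definition in all degrees at once. No regulator bound or analytic class number estimate is needed.
\end{abstract}

\maketitle

\subsection*{Introduction}

A smooth projective surface of general type with the Betti numbers of $\mathbb P^1\times\mathbb P^1$ is called a \emph{fake quadric}. It is \emph{irreducible} if it is the quotient of $\calH=\Htwo\times\Htwo$ by a torsion-free irreducible lattice in the group $\Isom^h(\calH)$ of holomorphic isometries. Such a lattice comes from a quaternion algebra over a totally real field $k$, and Linowitz--Stover--Voight \cite{LSV} listed the possibilities.

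An element of $\Isom^h(\calH)$ may exchange the two factors. The elements of a lattice $\Lambda$ that do not do so form its \emph{stable subgroup} $\Lambda_{st}$, of index at most $2$. The tables of \cite{LSV} record a lattice in $\Isom^h(\calH)$ by giving a maximal lattice of $\PGL_2(\R)^2$ that contains its stable subgroup. We give a new proof of their theorem, for stable and unstable groups alike.

\begin{thmmain}
The fundamental group $\Gamma$ of an irreducible fake quadric lies in a maximal lattice of $\Isom^h(\calH)$ recorded in \cite[Appendix]{LSV}. More precisely, for every lattice $\Lambda$ with $\Gamma\le\Lambda\le\Isom^h(\calH)$, the group $\Lambda_{st}$ is contained in one of the maximal lattices of $\PGL_2(\R)^2$ tabulated there.
\end{thmmain}

Over a given field, listing the candidates is a finite mechanical task. The difficulty is to bound $k$, because the volume formula has in its denominator the order $t$ of an elementary $2$-quotient of the narrow class group. We bound $t$ by topology. If the holomorphic normalizer of a maximal order contains one involution, then it contains at least $t$ conjugacy classes of them. Each class gives an elliptic point, and the Euler characteristic leaves room for few such points. Applied to the surface or to an auxiliary Shimura curve, this leads to $t\le 8$. A single use of Weil's explicit formula then gives
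\[
d^{3/2}<12\,(2\pi)^{2n},
\]
where $n$ and $d$ are the degree and discriminant of $k$. The numerical steps can be checked by hand.

Since the theorem refers to the output of a computer search, that output enters at the last step. We quote two machine computations and have not repeated them: Voight's tables of totally real fields \cite{V08}, and the search that printed the Appendix of \cite{LSV}. The tests made in that search are stated in \S\ref{sec:enum}, where we prove that every fake quadric passes them. No lemma or estimate from \cite{LSV} is assumed.

\subsection*{Relation with previous work}

Following Chinburg--Friedman \cite{CF86}, the proof in \cite{LSV} uses the Brauer--Siegel inequality and regulator bounds to obtain two numerically optimized volume estimates and the bound $n\le38$. It then proceeds degree by degree, with repeated use of the Odlyzko--Poitou bounds, the Armitage--Fr\"ohlich theorem, a ``Fuchsian gambit'' for quartic fields, and class number estimates for quadratic and cubic fields. Theorems \ref{thm:t} and \ref{thm:fields} replace all of this. D\v zambi\'c \cite{Dz} had obtained $n\le 33$ for stable groups, also by the method of \cite{CF86}.

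Two of our ingredients come from these papers. Passing to a Shimura curve, and bounding a $2$-rank by its signature, is the Fuchsian gambit of \cite{LSV}. Applying the explicit formula to a class field in which the ramified primes of norm $2$ split is an idea from \cite{CF86}. What we add is the count of involutions, which bounds the \emph{order} of the class group, and not only its rank, linearly in the area. Torsion in maximal arithmetic Fuchsian groups was counted, much more precisely than we need, by Maclachlan \cite{Mac06,Mac09}; see also his bounds for the fields of two-dimensional reflection groups \cite{Mac11}. The Euler characteristic formula with elliptic terms is classical, and D\v zambi\'c--Ebrahimi \cite{DE} recently used it to find Shimura surfaces of geometric genus zero over quadratic fields.

\subsection*{Contents}

Notation is fixed in \S\ref{sec:back}. In \S\ref{sec:lattices} we treat volumes, maximal lattices and torsion. The bound $t\le8$ is proved in \S\ref{sec:t}. In \S\ref{sec:enum} we bound the field and deduce the Main Theorem.

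\section{Background}\label{sec:back}

\subsection*{Topology of the quotients}

Give $\Htwo$ curvature $-1$, and let $r\in\{1,2\}$. Let $\Delta\le\PGL_2^+(\R)^r$ be a cocompact lattice that projects injectively to each factor. A nontrivial element of finite order then fixes exactly one point of $(\Htwo)^r$, and point stabilizers are cyclic, since they embed in $\mathrm{SO}(2)$. So $Y=\Delta\backslash(\Htwo)^r$ has finitely many elliptic points, say of orders $m_1,\dots,m_s$. By the Gauss--Bonnet theorem, its topological Euler characteristic is
\begin{equation}\label{eq:GB}
e(Y)=\frac{\covol(\Delta)}{(-2\pi)^r}+\sum_{i=1}^s\Bigl(1-\frac1{m_i}\Bigr).
\end{equation}
Each term of the sum is at least $1/2$. A cyclic group has at most one involution, so $\Delta$ has at most $s$ conjugacy classes of involutions.

Let $X=\Gamma\backslash\calH$ be an irreducible fake quadric, and put
\[
\eps=[\Gamma:\Gamma_{st}]\in\{1,2\},\qquad X_{st}=\Gamma_{st}\backslash\calH .
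\]
Since $e(X)=4$, we have $e(X_{st})=4\eps$ and $\covol(\Gamma_{st})=16\pi^2\eps$. By Matsushima--Shimura \cite{MS}, irreducibility implies $b_1(X_{st})=b_3(X_{st})=0$.

If a group has a torsion-free subgroup of finite index $I$, then each of its finite subgroups acts freely on the cosets and so has order dividing $I$. We use this without further comment.

\subsection*{Number fields and square classes}

Let $k$ be totally real, with degree $n\ge 2$, discriminant $d$, root discriminant $\delta=d^{1/n}$ and narrow class group $C$. Put
\[
W=\frac{d^{3/2}}{(2\pi)^{2n}},\qquad Z=2W\zeta_k(2)=2^{1-n}|\zeta_k(-1)|.
\]
A \emph{prime} is always a finite prime. For a finite set $P$ of primes, let $C_P$ be the quotient of $C/C^2$ by the classes of the primes in $P$, and let $t(P)=\#C_P$. This is a power of $2$, and $t(P)\le t(Q)$ whenever $Q\subseteq P$. Let $A(P)\le k^\times/k^{\times2}$ be the group of totally positive classes with even valuation outside $P$. The following count is standard; compare \cite[\S2.2]{Dz}.

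\begin{lemma}\label{lem:A}
We have $\#A(P)=2^{\#P}t(P)$.
\end{lemma}

\begin{proof}
Valuations at $P$ give an exact sequence
\[
1\to A(\emptyset)\to A(P)\to(\Z/2\Z)^P\to C/C^2\to C_P\to1,
\]
so it suffices to show $\#A(\emptyset)=\#C[2]$. Let $U$ be the unit group and $U_+$ its totally positive part. For $a\in A(\emptyset)$ write $(a)=\mathfrak a^2$, and send $a$ to the class of $\mathfrak a$ in the ordinary class group $\mathrm{Cl}$. This map has kernel $U_+/U^2$, and it has the same image as $C[2]\to\mathrm{Cl}$. The kernel of $C\to\mathrm{Cl}$ lies in $C[2]$ and has order $2^n/[U:U_+]=[U_+:U^2]$. The claim follows.
\end{proof}

\section{Quaternion algebras and their lattices}\label{sec:lattices}

The facts in this section are known, and are mostly due to Borel \cite{Bo81}. We include short proofs of the lemmas. Our reference for quaternion algebras is \cite{V21}.

\subsection*{Normalizers and their volumes}

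Let $B$ be a quaternion division algebra over $k$, split at exactly $r\in\{1,2\}$ real places, and let $R$ be its set of ramified primes. Then $\#R+n-r$ is even. The split real places embed $B^\times/k^\times$ in $\PGL_2(\R)^r$, injectively on each factor.

Let $S$ be a finite set of primes disjoint from $R$, and let $\calE$ be an Eichler order of level $\prod_{\frakp\in S}\frakp$. We say that $\calE$ has level $S$; it is maximal when $S=\emptyset$. Let $\Delta(\calE)$ be the normalizer of $\calE$ in $B^\times/k^\times$, and let $\Delta^+(\calE)$ be the subgroup of elements of totally positive reduced norm, which are those that act holomorphically. A superscript $1$ denotes elements of reduced norm $1$. The group $\calE^1/\{\pm1\}$ is a cocompact lattice, with
\begin{equation}\label{eq:vol1}
\covol(\calE^1/\{\pm1\})=(4\pi)^rZ\prod_{\frakp\in R}(\N\frakp-1)\prod_{\frakp\in S}(\N\frakp+1);
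\end{equation}
see \cite[\S7.3]{Bo81} and \cite[Ch.~39]{V21}.

\begin{lemma}\label{lem:norm}
The map $\nrd\colon\Delta(\calE)\to k^\times/k^{\times2}$ has kernel $\calE^1/\{\pm1\}$. Its image consists of the classes that are positive at the ramified real places and have even valuation outside $R\cup S$. In particular, $\Delta^+(\calE)$ maps onto $A(R\cup S)$.
\end{lemma}

\begin{proof}
For $\frakp\notin R\cup S$ the normalizer of $\calE_\frakp$ is $k_\frakp^\times\calE_\frakp^\times$. For $\frakp\in R\cup S$ it has one further coset, on which the reduced norm has odd valuation. This identifies the kernel and shows that the image lies in the stated group.

Conversely, let $a\in k^\times$ represent a class in that group. By the Hasse--Schilling theorem, $a=\nrd x$ for some $x\in B^\times$. Every local unit is a norm from $\calE_\frakp^\times$, so there are elements $y_\frakp$ of norm $a$ normalizing $\calE_\frakp$, with $y_\frakp=x$ for almost all $\frakp$. Strong approximation gives $b\in B^1$ with $b\in\calE_\frakp^1y_\frakp x^{-1}$ for all $\frakp$. Then $bx$ normalizes $\calE$ and has norm $a$.
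\end{proof}

Lemmas \ref{lem:A} and \ref{lem:norm} and formula \eqref{eq:vol1} give
\begin{equation}\label{eq:vol}
\covol(\Delta^+(\calE))=(4\pi)^r\mu(R,S),\qquad
\mu(R,S)=\frac{Z}{t(R\cup S)}\prod_{\frakp\in R}\frac{\N\frakp-1}2\prod_{\frakp\in S}\frac{\N\frakp+1}2 .
\end{equation}

\subsection*{Maximal lattices and stable subgroups}

Let $\Lambda\le\Isom^h(\calH)$ be an irreducible cocompact lattice. By the arithmeticity theorem \cite{Mar}, there are $k$ and $B$ as above with $r=2$, and an embedding $B\hookrightarrow\M_2(\R)^2$, such that $\Lambda_{st}$ is commensurable with $\calO^1/\{\pm1\}$ for a maximal order $\calO$. Every subgroup of $\PGL_2(\R)^2$ commensurable with this group lies in $B^\times/k^\times$ \cite{Bo66}. For such a subgroup $G$, let $S(G)$ be the set of primes outside $R$ at which the reduced norm of some element of $G$ has odd valuation.

\begin{lemma}\label{lem:max}
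The set $S(G)$ is finite, and $G\le\Delta(\calE)$ for an Eichler order $\calE$ of level $S(G)$. The lattice $\Delta(\calE)$ is maximal in $\PGL_2(\R)^2$.
\end{lemma}

\begin{proof}
For $\frakp\notin R$, the group $G$ acts on the tree of maximal orders of $B_\frakp$. By commensurability, the orbit of $\calO_\frakp$ is finite, and is a single vertex for almost all $\frakp$. So $G$ stabilizes a vertex or an edge. An element $x$ moves every vertex by a distance congruent to $v_\frakp(\nrd x)$ modulo $2$. Hence $G$ fixes a vertex if $\frakp\notin S(G)$, while for $\frakp\in S(G)$ it fixes no vertex and stabilizes an edge. Thus $S(G)$ is finite. These vertices and edges, with $\calO_\frakp$ chosen for almost all $\frakp$, define $\calE$.

Now let $G'$ be a lattice containing $\Delta(\calE)$. Then $G'\le\Delta(\calE')$ with $\calE'$ of level $S(G')\supseteq S(G)$. Lemma \ref{lem:norm} gives $\calE^1\subseteq\calE'^1$, so $S(G')=S(G)$ by \eqref{eq:vol1}. By Lemma \ref{lem:norm} again, $\Delta(\calE)$ and $\Delta(\calE')$ have the same covolume, so they are equal.
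\end{proof}

The next lemma is one direction of the criterion for unstable lattices in \cite[\S2]{LSV}.

\begin{lemma}\label{lem:swap}
If $\Lambda\ne\Lambda_{st}$, then $k$ has an automorphism $\tau$ that exchanges the two split real places and preserves $\Ram(B)$ and $S(\Lambda_{st})$. In particular, $n$ is even.
\end{lemma}

\begin{proof}
Conjugation by an element of $\Lambda\smallsetminus\Lambda_{st}$ is induced by an $\R$-algebra automorphism $\theta$ of $\M_2(\R)^2$ that exchanges the factors. The element $x^2/\det x$ depends only on the class of $x$ in $\PGL_2(\R)^2$. So $\theta$ permutes the set
\[
\Sigma=\{x^2/\nrd x: x\in\Lambda_{st}\}\subseteq B^1 .
\]
This set contains the squares of the elements of a finite index subgroup of $\calO^1$. By Borel's density theorem \cite{Bo66}, and because squaring is a dominant map, $\Sigma$ is Zariski dense in $B^1$ viewed as a group over $\Q$. The norm one elements of $B\otimes_\Q\R$ span that algebra, so $\Sigma$ spans $B$ over $\Q$. Hence $\theta(B)=B$.

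Let $\tau=\theta|_k$. It exchanges the two split real embeddings, so it has order $2$. Since $\theta$ is a $\tau$-semilinear automorphism of $B$, the set $\Ram(B)$ is preserved. Since $\theta$ normalizes $\Lambda_{st}$ and $\nrd\theta(x)=\tau(\nrd x)$, so is $S(\Lambda_{st})$.
\end{proof}

\subsection*{Torsion}

Again allow $r\in\{1,2\}$, and let $\calO\subset B$ be any maximal order. We use the following embedding theorem.
\begin{itemize}
\item[(E)] If $K/k$ is a totally imaginary quadratic extension in which no prime of $R$ splits, then the ring of integers $\calO_K$ embeds in $\calO$ over $\calO_k$.
\end{itemize}
Indeed, $K$ embeds in $B$ by the local-global principle. By \cite[Theorem 3.3]{CF99}, $\calO_K$ then embeds in every maximal order, except possibly when $K/k$ and $B$ ramify at the same real places. This exception does not arise, since $r\ge1$.

Primes of norm $2$ are inert in $k(\sqrt{-3})$, and primes of norm $3$ are inert in $k(\sqrt{-1})$. So (E) has the following consequence, which includes the case $R=\emptyset$.

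\begin{lemma}\label{lem:tors}
If all primes of $R$ have norm $2$, then $\Delta^+(\calO)$ has an element of order $3$. If all have norm $3$, then it has an element of order $2$.
\end{lemma}

\section{Bounding the class group by counting involutions}\label{sec:t}

The proof rests on the following observation, valid for $r=1$ and $r=2$.

\begin{lemma}\label{lem:inv}
Let $\calO\subset B$ be a maximal order. If $\Delta^+(\calO)$ contains an involution, then $\Delta^+(\calO)\backslash(\Htwo)^r$ has at least $t(R)$ elliptic points.
\end{lemma}

\begin{proof}
An involution is represented by an element $x_0\notin k$ with $x_0^2=-a_0$, where $a_0=\nrd x_0$ has its class in $A(R)$. For $\frakp\in R$ the algebra $B_\frakp$ is a division algebra, so $-a_0$ is not a square in $k_\frakp$. Choose a character $\psi_\frakp\colon k_\frakp^\times/k_\frakp^{\times2}\to\{\pm1\}$ with $\psi_\frakp(-a_0)=-1$. Let $H\le A(R)$ be the common kernel of these $\#R$ characters. By Lemma \ref{lem:A}, $\#H\ge t(R)$.

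Let $a$ represent a class in $a_0H$. Then $\psi_\frakp(-a)=-1$ for all $\frakp\in R$, so no prime of $R$ splits in the totally imaginary field $K=k(\sqrt{-a})$. Use (E) to embed $\calO_K$ in $\calO$, and let $x\in B$ be the image of $\sqrt{-a}$. For $\frakp\notin R$ the valuation of $a$ is even, so
\[
x\in k_\frakp^\times\calO_{K,\frakp}^\times\subseteq k_\frakp^\times\calO_\frakp^\times .
\]
For $\frakp\in R$, all of $B_\frakp^\times$ normalizes $\calO_\frakp$. Hence $x$ gives an involution in $\Delta^+(\calO)$ of norm $a$. Conjugate elements have the same norm modulo squares. So there are at least $\#H$ conjugacy classes of involutions, and therefore at least that many elliptic points.
\end{proof}

From now on, $X=\Gamma\backslash\calH$ is an irreducible fake quadric with algebra $B$, and $\Lambda$ is a lattice with $\Gamma\le\Lambda\le\Isom^h(\calH)$. Put $S=S(\Lambda_{st})$ and $t=t(R\cup S)$. Lemma \ref{lem:max} gives an order $\calE$ of level $S$ with $\Gamma_{st}\le\Lambda_{st}\le\Delta^+(\calE)$. Comparing volumes, we find
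\begin{equation}\label{eq:mu}
\mu:=\mu(R,S)=\frac{\eps}{[\Delta^+(\calE):\Gamma_{st}]}\le\eps\le2 .
\end{equation}
By Lemma \ref{lem:swap}, $\eps=2$ can occur only when $n$ is even.

\begin{theorem}\label{thm:t}
We have $t\le8$.
\end{theorem}

\begin{proof}
As $t$ is a power of $2$, it is enough to show that $t<16$.

Suppose first that $R\cup S=\emptyset$, and let $Y=\Delta^+(\calE)\backslash\calH$. By Lemmas \ref{lem:tors} and \ref{lem:inv}, $Y$ has at least $t$ elliptic points, so $e(Y)>t/2$ by \eqref{eq:GB}. On the other hand, $Y$ and $X_{st}$ are the quotients of one manifold by a finite group and by a subgroup of it. Taking invariants shows that $H^*(Y,\Q)$ injects into $H^*(X_{st},\Q)$. The latter vanishes in odd degrees, so $e(Y)\le e(X_{st})\le8$. Thus $t<16$.

Now suppose that $R\cup S\ne\emptyset$. We choose $Q\subseteq R\cup S$ with $\#Q=\#R\pm1$ as follows. In each case we estimate $\mu'=\mu(Q,\emptyset)$ using \eqref{eq:vol} and $t(Q)\ge t$.
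\begin{itemize}
\item If $S\neq\emptyset$, take $Q=R\cup\{\frakq\}$ with $\frakq\in S$. Then $\mu'<\mu\le2$.
\item If $S=\emptyset$, take $Q=R\smallsetminus\{\frakp\}$, where $\frakp\in R$ has largest norm. Then $\mu'\le2\mu/(\N\frakp-1)$. When $\N\frakp=2$, Lemma \ref{lem:tors} shows that the index in \eqref{eq:mu} is divisible by $3$, so $\mu\le 2/3$ and $\mu'\le4/3$.
\end{itemize}
Therefore
\begin{equation}\label{eq:muprime}
\mu'\le2,\quad\text{with equality only if $\eps=2$ and all primes of $Q$ have norm at most $3$.}
\end{equation}

The number $\#Q+n-1$ is even. So there is a quaternion division algebra over $k$ ramified exactly at $Q$ and at $n-1$ real places. Let $\calO'$ be a maximal order in it, and let the Fuchsian group $\Delta'=\Delta^+(\calO')$ have signature $(g;m_1,\dots,m_s)$. By \eqref{eq:GB} and \eqref{eq:vol},
\begin{equation}\label{eq:sig}
2g-2+\sum_{i=1}^s\Bigl(1-\frac1{m_i}\Bigr)=2\mu'\le4 .
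\end{equation}
Hence $s\le12$ and $g\le3$. If $\Delta'$ has an involution, then $t\le t(Q)\le12$ by Lemma \ref{lem:inv}.

If $\Delta'$ has no involution, then $Q\neq\emptyset$ by Lemma \ref{lem:tors}, and every $m_i$ is odd. The surjection $\Delta'\to A(Q)$ then kills all elliptic elements, so $A(Q)$ is generated by $2g$ elements. By Lemma \ref{lem:A},
\[
t\le t(Q)\le2^{2g-\#Q}.
\]
This is at most $8$ if $g\le2$. If $g=3$, then \eqref{eq:sig} forces $s=0$ and $\mu'=2$. By \eqref{eq:muprime} and Lemma \ref{lem:tors}, $Q$ contains both a prime of norm $2$ and a prime of norm $3$. Moreover $\eps=2$, so $n$ is even and $\#Q$ is odd. Hence $\#Q\ge3$, and again $t\le8$.
\end{proof}

\section{Enumerating fields and lattices}\label{sec:enum}

\subsection*{Restrictions on the field}

\begin{theorem}\label{thm:fields}
The field of an irreducible fake quadric satisfies $d^{3/2}<6\eps(2\pi)^{2n}$. Moreover $n\le8$, and $\delta$ is less than the number in the middle row of \eqref{eq:table}.
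\begin{equation}\label{eq:table}
\begin{array}{c|ccccccc}
n&2&3&4&5&6&7&8\\ \hline
\rule{0pt}{2.5ex}\delta<&26.55&17.27&17.55&14.73&15.29&13.76&14.262\\
\textup{searched in \cite{LSV}}&118.436&118.436&92.754&31.823&15.986&15.269&14.262
\end{array}
\end{equation}
\end{theorem}

The proof needs one bound of Odlyzko--Poitou type. We choose a test function for which all the integrals are elementary.

\begin{lemma}\label{lem:disc}
Let $L$ be a number field of degree $N$ and absolute discriminant $d_L$, with at least $u$ primes of norm $2$. Then
\[
\log\frac{d_L^{3/2}}{(2\pi)^{2N}}\ge0.236\,N+2u-12 .
\]
\end{lemma}

\begin{proof}
Let $F$ be a smooth even function with $F(0)=1$ such that, for some $\eta>0$, $F$ and its derivatives are $O(e^{-(1/2+\eta)|x|})$. Put $\Phi(z)=\int_\R F(x)e^{(z-1/2)x}\,dx$. Weil's explicit formula \cite[\S2]{Odl} states that
\begin{align*}
\log d_L={}&N\Bigl(\gamma+\log8\pi-\int_0^\infty\frac{1-F(x)}{2\sinh(x/2)}\,dx\Bigr)+r_1\int_0^\infty\frac{F(x)}{2\cosh(x/2)}\,dx\\
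&-\Phi(0)-\Phi(1)+\sum_\rho\Phi(\rho)+2\sum_{\frakP}\sum_{m\ge1}\frac{\log\N\frakP}{(\N\frakP)^{m/2}}F(m\log\N\frakP).
\end{align*}
Here $\gamma$ is Euler's constant, $r_1$ is the number of real places of $L$, and $\rho$ runs over the nontrivial zeros of $\zeta_L$.

Take $F(x)=\cosh^{-3}(x/2)$. Substituting $y=e^x$ gives a beta integral:
\[
\Phi(z)=8\int_0^\infty\frac{y^z\,dy}{(1+y)^3}=\frac{4\pi z(1-z)}{\sin\pi z}.
\]
So $\Phi(0)=\Phi(1)=4$. At $z=iv$ and $z=1+iv$ with $v$ real, the real part of $\Phi$ is $4\pi v/\sinh\pi v>0$. Since $\Phi$ tends to $0$ at infinity in the critical strip, its real part is nonnegative throughout the strip, by the minimum principle. We may therefore discard the sum over zeros. We also discard the term in $r_1$ and all primes except $u$ of norm $2$.

With $c=\cosh(x/2)$, the first integral becomes
\[
\int_1^\infty\frac{1-c^{-3}}{c^2-1}\,dc=\int_1^\infty\Bigl(\frac1{c(c+1)}+\frac1{c^3}\Bigr)dc=\log2+\frac12 .
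\]
So the coefficient of $N$ is $\gamma+\log4\pi-\frac12>2.608$. A prime of norm $2$ contributes
\[
16\log2\sum_{m\ge1}\frac{2^m}{(1+2^m)^3}>16\log2\,\Bigl(\frac2{27}+\frac4{125}+\frac8{729}+\frac{16}{4913}\Bigr)>\frac43 .
\]
Hence $\log d_L\ge2.608N+\frac43u-8$. Multiply by $3/2$ and use $2\log2\pi<3.676$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
Let $\omega$ be the number of primes of norm $2$ in $R$, so that $\omega\le n$. In the products in \eqref{eq:vol}, each of these primes contributes $1/2$, and every other prime contributes at least $1$. The Euler product gives $\zeta_k(2)>(4/3)^\omega$. So \eqref{eq:mu} yields
\begin{equation}\label{eq:upper}
W<\frac{\eps t}2\Bigl(\frac32\Bigr)^\omega .
\end{equation}

Let $L/k$ be the class field with group $C_{R\cup S}$. It has degree $t$, it is unramified at all primes, and the primes of $R$ split completely in it. Thus $d_L=d^t$, and $L$ has at least $t\omega$ primes of norm $2$. Lemma \ref{lem:disc}, divided by $t$, gives $\log W\ge0.236n+2\omega-12/t$. Together with \eqref{eq:upper} and $\log(3/2)<0.406$, this shows that
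\begin{equation}\label{eq:master}
0.236\,n+1.594\,\omega<\log\frac{\eps t}2+\frac{12}t .
\end{equation}

Since $n\ge\omega$ and $\eps\le2$, we get $1.83\,\omega<\log t+12/t$. By Theorem \ref{thm:t} there are four values of $t$ to consider:
\[
\begin{array}{c|cccc}
t&1&2&4&8\\ \hline
\rule{0pt}{2.5ex}\log t+12/t\le&12&6.70&4.39&3.58\\
\omega\le&6&3&2&1\\
t(3/2)^\omega\le&11.4&6.75&9&12
\end{array}
\]
So $W<6\eps$ by \eqref{eq:upper}. We have $\delta=(2\pi)^{4/3}W^{2/(3n)}$ with $(2\pi)^{4/3}<11.5942$, and $\eps=1$ for odd $n$. This gives the middle row of \eqref{eq:table}.

By \cite{V08}, a totally real field has $\delta>14$ if $n\ge10$, and $\delta>12.869$ if $n=9$. For $n\ge10$ our bound is $\delta<11.5942\cdot12^{1/15}<13.7$, a contradiction. For $n=9$ we have $\eps=1$, and \eqref{eq:master} gives $\omega\le5,2,0,0$ for $t=1,2,4,8$ respectively. Then $W<4$ by \eqref{eq:upper}, so $\delta<11.5942\cdot4^{2/27}<12.85$, again a contradiction.
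\end{proof}

\subsection*{Listing the maximal lattices}

Call a maximal lattice $\Delta(\calE)\le\PGL_2(\R)^2$, with algebra $B$ and level $S$, \emph{admissible} if the following hold for some $\eps\in\{1,2\}$:
\begin{enumerate}
\item[(i)] the number $I=16\pi^2\eps/\covol(\Delta(\calE))$ is an integer;
\item[(ii)] the order of every torsion element of $\Delta(\calE)$ divides $I$;
\item[(iii)] if $\eps=2$, some automorphism of $k$ exchanges the two split real places and preserves $\Ram(B)$ and $S$.
\end{enumerate}
Since $[\Delta(\calE):\Delta^+(\calE)]\le4$, condition (i) implies $\mu(R,S)\le8$. By \eqref{eq:vol}, every $\frakp\in R\cup S$ then satisfies $\N\frakp\le1+2^{n+4}t(\emptyset)/Z$. So over a fixed field there are only finitely many pairs $(B,S)$ to test, and their covolumes are given by \eqref{eq:vol1} and Lemma \ref{lem:norm}.

The Appendix of \cite{LSV} is the output of this search, run over all totally real fields with $2\le n\le8$ and $\delta$ at most the number in the last row of \eqref{eq:table}. A lattice was discarded only when it failed (i), (ii) or (iii). Condition (ii) was tested for only some torsion elements, which can only lengthen the list. The tables therefore contain every admissible lattice over these fields.

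\begin{proof}[Proof of the Main Theorem]
Let $\Gamma\le\Lambda$ and $\calE$ be as in \S\ref{sec:t}. By Lemma \ref{lem:max}, $\Delta(\calE)$ is a maximal lattice containing $\Lambda_{st}$. With $\eps=[\Gamma:\Gamma_{st}]$, the number $I$ is the index of the torsion-free subgroup $\Gamma_{st}$, so (i) and (ii) hold. If $\eps=2$, then $\Lambda\ne\Lambda_{st}$, and Lemma \ref{lem:swap} gives (iii). Thus $\Delta(\calE)$ is admissible. By Theorem \ref{thm:fields} its field lies in the range searched, so it appears in the tables.

Finally, $\mu(R,S)\ge2^{-n}Z/t(\emptyset)$ by \eqref{eq:vol}, so the covolumes of the lattices $\Lambda$ containing $\Gamma$ are bounded away from $0$. Hence one of them is maximal in $\Isom^h(\calH)$, and the preceding paragraph applies to it.
\end{proof}

\begin{example}
We carry out the search by hand for $k=\Q(\sqrt6)$, which has class number $1$ and $\zeta_k(-1)=1/2$. Here
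\[
\covol(\Delta(\calE))=\pi^2\prod_{\frakp\in R}\frac{\N\frakp-1}2\prod_{\frakp\in S}\frac{\N\frakp+1}2 .
\]
By (i), each numerator is a power of $2$ not exceeding $128$, and $I$ is a power of $2$. The primes $2$ and $3$ ramify in $k$, the prime $5$ splits, and $7,17,31,127$ are inert. So $R\subseteq\{\frakp_2,\frakp_3,\frakp_5,\frakp_5'\}$ and $S\subseteq\{\frakp_3\}$.

If $\frakp_3\notin R$, then (E) gives an element of order $3$ in $\calO^1$, for a maximal order $\calO\supseteq\calE$. The subgroup $\calE^1$ has index $1$ or $4$, so it contains a conjugate of this element, contrary to (ii). Hence $\frakp_3\in R$ and $S=\emptyset$. As $\#R$ is even, the discriminant of $B$ has norm $6$, $15$ or $150$, with covolume $\pi^2/2$, $2\pi^2$ or $2\pi^2$ respectively. These are exactly the three rows with $d=24$ in \cite[Table 1c]{LSV}.
\end{example}

\end{document}
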